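\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Static False Vacuum Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct static black holes that join an exact de Sitter false vacuum to an
exact Schwarzschild true vacuum. They are twice differentiable solutions of
Einstein's equations with one canonical scalar field, and their wall lies behind
the Einstein--Rosen throat. Such a solution requires $V^{-1/2}$ to be integrable
at the true vacuum. Given integrability at both vacua, it exists when the vacua
are nearly degenerate and gravity is weak. For a family of potentials ending at
the quartic one, our necessary and sufficient conditions agree up to a constant
factor. As $G\to0$ the solutions approach the discontinuous configuration of
Daghigh, Kapusta and Hosotani. For the quartic potential itself we construct
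smooth black holes of every mass that are exactly Schwarzschild outside and
contain an exactly static core.
\end{abstract}

\maketitle

The outside of a black hole reveals very little about its inside. This leaves
room for the old idea that the interior contains a piece of de Sitter space.
Daghigh, Kapusta and Hosotani \cite{DKH} proposed to realize the idea with a
scalar field that jumps at the horizon from a false vacuum of energy density
$\epsilon$ to a true vacuum of zero energy. Their metric is
\begin{equation}
d\tau^2=\frac{H}{p^2}\,dt^2-\frac{dr^2}{H}-r^2d\Omega^2 ,\qquad
r_c^2=\frac{3}{8\pi G\epsilon},
\label{dkh}
\end{equation}
with $H=1-r^2/r_c^2$, $p=p_{\rm in}$ inside and $H=1-r_c/r$, $p=p_{\rm out}$
outside. Gal'tsov and Lemos \cite{GL} showed that this fails to solve the field
equations at the horizon. They also ruled out smooth static replacements,
assuming parabolic minima and a monotonic area radius. Bronnikov \cite{Bron}
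excluded static singularity-free black holes for any potential, and the result
has been extended to horizonless objects with a de Sitter core \cite{Cadoni}.

There are two kinds of partial construction. An infinitely thin wall can hide a
false vacuum behind an Einstein--Rosen bridge \cite{Sato,BGG}, and thin shells
can be static there \cite{BGG,KLB,GM}. Smooth static fields that extend from a
regular center to a horizon have been found numerically \cite{TMN,HNDK,MW,LLS},
some with an area radius that turns around \cite{LLS}, but they have no
asymptotically flat exterior. In this paper we prove that static false vacuum
black holes exist in the field theory itself, and we identify the property of
the potential that permits them.

We take $V(\phi)$ to be continuously differentiable, with a false vacuum
$V(-f_-)=\epsilon>0$ and a true vacuum $V(f_+)=0$, where $f_\pm>0$. We assume
that $V'$ has the sign of $\phi(\phi+f_-)(\phi-f_+)$, that $V$ is smooth between
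the vacua and convex near each, and that $V''(0)<0$. Put $V_0=V(0)$,
$f=(f_++f_-)/2$ and $\Delta f=f_+-f_-$. An example, for $\lambda,\Delta f>0$ and
$\frac12\le\gamma\le1$, is
\begin{equation}
V'=\lambda\phi\,{\rm sgn}(D)\,|D|^\gamma,\qquad D=(\phi+f_-)(\phi-f_+).
\label{family}
\end{equation}
The quartic potential of \cite{DKH} is the case $\gamma=1$.

Since the area radius will not be monotonic, we use the proper distance $s$ from
the center:
\begin{equation}
d\tau^2=N(s)^2dt^2-ds^2-r(s)^2d\Omega^2 .
\end{equation}
A dot means $d/ds$. Define $k=8\pi G$ and
\begin{gather*}
\omega=Nr^2,\quad P=r^2\dot N,\quad Q=Nr\dot r,\quad F=\omega\dot\phi,\\
h=\dot\omega/\omega,\quad E=\tfrac12\dot\phi^2-V,\quad
\rho=\tfrac12\dot\phi^2+V ,
\end{gather*}
so that $\dot\omega=P+2Q$. For minimal coupling the field equations are
\begin{gather}
\dot P=-kV\omega,\qquad \dot Q=N-kV\omega,\qquad \dot F=\omega V',
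\label{eom}\\
Q(2P+Q)=N\omega+k\omega^2E .
\label{con}
\end{gather}
The constraint (\ref{con}) is preserved by (\ref{eom}). We shall use four
consequences:
\begin{align}
\dot E&=-h\dot\phi^2, \label{E}\\
\dot h&=-\frac{\dot N^2}{N^2}-\frac{2\dot r^2}{r^2}-k(\dot\phi^2+V)
\le-\frac{h^2}{3}-kV, \label{h}\\
2r\ddot r&=1-\dot r^2-kr^2\rho, \label{r}\\
\frac{d}{ds}\frac{\dot r}{N}&=-\frac{kr\dot\phi^2}{2N}. \label{focus}
\end{align}
At a regular center $r=P=Q=F=0$ and $\dot r=1$, and we normalize $N(0)=1$.

By a \emph{static false vacuum black hole} we mean a $C^2$ solution on
$0\le s<\infty$ with the following properties. It has a regular center with
$\phi(0)<0$. The function $N$ has exactly one zero $s_h$, which is simple, and
$r>0$ for $s>0$. It is asymptotically flat, with $\phi\to f_+$ and
$\dot\phi\to0$. The sphere $s=s_h$ is the bifurcation sphere of the horizon, and
$N$ changes sign there as it does on the Einstein--Rosen bridge.

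By a \emph{core} we mean a solution on $0\le s\le s_h$ that runs from a regular
center to a first, simple zero of $N$, at which $r=r_h>0$ and
$\dot r=\dot\phi=0$. We require $\phi$ to be nondecreasing, with
$-f_-\le\phi(0)<0<\phi(s_h)\le f_+$. We write $x=s_h-s$ for the distance to the
horizon. Our results are the following.

(A) If a static false vacuum black hole exists for some value of $G$, then
$T(\phi)=\int_\phi^{f_+}d\chi/\sqrt{2V(\chi)}$ is finite and
\begin{equation}
\epsilon\le3\int_{-f_-}^{f_+}\frac{\sqrt{2V(\phi)}}{T(\phi)}\,d\phi .
\label{nec}
\end{equation}

(B) Let $W_+(z)=V(f_+-z)$ be convex on $[0,2b]$, with $2b<f_+$, and suppose that
\begin{equation}
\epsilon<\frac{\sigma}{2\ell},\qquad
\sigma=\int_0^b\!\sqrt{W_+}\,dz,\quad \ell=\int_0^b\!\frac{dz}{\sqrt{W_+}} .
\label{suf}
\end{equation}
Then a static false vacuum black hole exists for all sufficiently small $G$.
It is exactly Schwarzschild, with $\phi=f_+$ and Schwarzschild radius $r_S=r_h$,
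from some $s<s_h$ out to infinity. As $G\to0$ its two static regions converge,
in units of $r_c$, to those of (\ref{dkh}), and
\begin{equation}
r_S/r_c\to1,\qquad p_{\rm in}/p_{\rm out}\to2 .
\label{limit}
\end{equation}
Suppose also that $(V-\epsilon)^{-1/2}$ is integrable at $-f_-$. Then the
solution is exactly de Sitter, with $\phi=-f_-$, for $x\ge w$, where $w$ does
not depend on $G$. In this case $r_S=r_c[1+O(G)]$.

(C) Let $V$ be smooth everywhere, and suppose that
\begin{equation}
-V''(0)>\tfrac{10}{3}\,kV_0 .
\label{ten}
\end{equation}
For every $M>0$ there is a smooth solution, with Cauchy surface $\mathbb R^3$,
that contains the whole Schwarzschild exterior of mass $M$. Inside the black
hole it contains a core that is static for all time. For small $G$ there are
also such solutions in which the layer between core and exterior has a thickness
bounded independently of $G$, the core tends to de Sitter space, and
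$r_S/r_c\to1$.

Conditions (\ref{nec}) and (\ref{suf}) both compare $\epsilon$ with a wall
tension divided by a wall thickness. For the family (\ref{family}) they give
absolute constants $c_1,c_2>0$ such that static false vacuum black holes
\begin{equation}
\begin{array}{ll}
\text{exist for small $G$ if}&\Delta f/f<c_1(1-\gamma),\\[2pt]
\text{exist for no $G$ if}&\Delta f/f>c_2(1-\gamma).
\end{array}
\label{sharp}
\end{equation}
Thus every $\gamma<1$ admits them, and the quartic potential is the borderline
case that does not. Integrability of $V^{-1/2}$ is the classical condition for a
solution of a semilinear equation to reach its vacuum at a finite distance
\cite{compact}. It has been used in gravity to build compact boson stars and
shells \cite{KKLL}.

We begin with bounds that hold between any regular center and a horizon. By
(\ref{h}), $h$ decreases from $+\infty$ to $-\infty$. By (\ref{E}), $E$ first
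falls and then rises. It equals $-V\le0$ at both ends, so
\begin{equation}
\dot\phi^2\le2V .
\label{grad}
\end{equation}
Equation (\ref{h}) also says that $y=\omega^{1/3}$ is concave, and $y$ vanishes
at both ends. If $\xi$ is the distance from either end, then
\begin{equation}
\frac{\omega_\xi}{\omega}\le\frac3\xi,\qquad
\omega_\xi\int_0^\xi\omega\,d\xi'\le\frac34\,\omega^2 .
\label{conc}
\end{equation}
The first inequality is $y_\xi\le y/\xi$. The second follows from
$y_\xi(\xi)\int_0^\xi y^3\le\int_0^\xi y^3y_{\xi'}=y^4/4$.

These bounds give (A). Outside the horizon $h\ge0$, since a negative $h$ would
diverge within a finite distance by (\ref{h}). Hence $E$ is nonincreasing from
$-V(\phi(s_h))$ to $0$, which forces $\phi(s_h)=f_+$. This step is Bekenstein's
no-hair argument \cite{Bek}. Inside, the sign of $V'$ forbids a maximum of
$\phi$ above $f_+$ or a minimum below $-f_-$.

Let $s_1<s_h$ be the last zero of $\phi$. Beyond it $V'\le0$, so $F$ decreases
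to $F(s_h)=0$, and $F(s_1)>0$. Let $s_0\ge0$ be the last zero of $F$ before
$s_1$. Then $\phi$ is nondecreasing on $[s_0,s_h]$, and
$E(s_0)=-V(\phi(s_0))\le-\epsilon$ because $\phi(s_0)<0$. On this interval
(\ref{grad}) gives $T(\phi)\le x$, so $T$ is finite. Finally,
\[
\epsilon\le E(s_h)-E(s_0)\le\int_{s_0}^{s_h}\frac{3\dot\phi^2}{x}\,ds
\le3\int_{-f_-}^{f_+}\frac{\sqrt{2V}}{T}\,d\phi ,
\]
which is (\ref{nec}).

Both (B) and (C) need a core. We obtain one by Coleman's overshoot--undershoot
method \cite{Coleman}, assuming (\ref{ten}) and, for the moment,
\begin{equation}
V'(\phi)\le C(\phi+f_-)\quad\text{for }-f_-<\phi<0 .
\label{lip}
\end{equation}
The threshold (\ref{ten}) is known from linear analysis and numerical work
\cite{TMN,MW}. For each $\phi(0)=a\in(-f_-,0)$, Picard iteration of the
integrated equations in the variables $N$, $r^2/s^2$ and $\phi$ gives a unique
regular local solution. It depends continuously on $a$, and initially
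$\dot\phi>0$. We follow it while $N,r>0$. Call $a$ an undershoot if $\dot\phi$
returns to zero while $\phi<f_+$. Call it an overshoot if $\dot\phi$ stays
positive up to and including a point where $\phi=f_+$.

These two sets are disjoint and open. At the first zero of $\dot\phi$ we have
$V'=\ddot\phi\le0$. The state $\phi=\dot\phi=0$ is excluded by uniqueness, so
$\phi>0$ and $\ddot\phi<0$ there. The zero therefore persists when $a$ is
varied. An overshoot persists because $\dot\phi>0$ and $\ddot\phi$ is bounded
near the crossing.

Values of $a$ near $0$ undershoot. Take units with $kV_0=3$. As $a\to0$,
$\phi/|a|$ converges in $C^1$, on compact subsets of $[0,\pi/2)$, to the regular
solution of
\[
\frac{d}{ds}(\omega\dot\psi)=-\nu\omega\psi,\quad
\omega=\cos s\,\sin^2 s,\quad \psi(0)=-1 .
\]
Here $\nu>10$ by (\ref{ten}). The solution for $\nu=10$ is
$\psi_0=\frac53\sin^2s-1$, and
\[
\frac{d}{ds}\Big[\omega\big(\nu\psi\dot\psi_0-10\psi_0\dot\psi\big)\Big]
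=(\nu-10)\,\omega\dot\psi\dot\psi_0 .
\]
Suppose $\dot\psi\ge0$ throughout. Then the right side has a positive integral.
The bracket vanishes at $0$. Its limit at $\pi/2$ is nonpositive, because $\psi$
diverges at most logarithmically and $\psi_0(\pi/2)>0$. This is a contradiction,
so $\dot\psi$ becomes negative, and so does $\dot\phi$.

Values of $a$ near $-f_-$ do not undershoot. Fix a small $\eta>0$. By
(\ref{lip}) and Gronwall's inequality, the solution approaches the de Sitter
false vacuum on $s\le\pi r_c/2-\eta$ as $a\to-f_-$. At the end of this interval
$h\approx-1/\eta$, so by (\ref{h}) the solution lasts at most a further distance
$4\eta$. On that stretch $\omega$ decreases. If $F$ vanished there, integrating
$\dot F=\omega V'$ backward would give $\dot\phi\le4\eta\max|V'|$. (Maxima are
taken between the vacua.) The field would then move by only $O(\eta^2)$ and
could not reach $\phi>0$.

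The set of undershoots therefore has a boundary point in $(-f_-,0)$, which is
neither an undershoot nor an overshoot. If this solution reaches $f_+$, it does
so with $\dot\phi=0$, and we continue it with $\phi\equiv f_+$. In either case
$\phi$ is nondecreasing and bounded. While $h\ge0$ we have $E\le-\epsilon$,
hence $V\ge\epsilon$ and $\dot h\le-k\epsilon$. Once $h$ is negative it diverges
within a finite distance. The solution thus ends at a finite $s_h$.

The end point is a regular horizon. Equations (\ref{eom}) and (\ref{focus}) give
$\dot r\le N\le1$, so $\omega$ is bounded and $P,Q,F,\omega$ are Lipschitz up to
$s_h$. We must have $\omega(s_h)=0$, or the solution could be continued. Thus
$\omega=O(x)$, and boundedness of $\phi$ forces $F(s_h)=0$. Since $\omega$
decreases near $s_h$, it follows that $\dot\phi=O(x)$. Now (\ref{con}) gives
$Q(2P+Q)=0$ at $s_h$, where $P<0$ by (\ref{eom}). The root $Q=-2P$ would make
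$\dot\omega=-3P$ positive, which is impossible. Hence $Q=0$ and
$\dot\omega=P<0$ at $s_h$. Then $\dot r/r=Q/\omega$ is bounded, so $r$ has a
positive limit and $N=\omega/r^2$ has a simple zero. From $\dot Q=O(x)$ we get
$\dot r=O(x)$. Lastly $\int\omega V'ds=0$ requires $\phi(s_h)>0$. The solution
is a core.

Next we show that the wall of any core lies within a distance of the horizon
that is bounded independently of $G$. Fix a small $\delta>0$, and define
$\phi_1\in(0,f_+)$ by $V(\phi_1)=\epsilon/2$. Let $c>0$ be the minimum of
$-V'/\phi$ on $[-f_-+\delta,\phi_1]$. On the interval where
$-f_-+\delta<\phi<0$ put $u=-\phi$ and $\xi=s$. On the interval where
$0<\phi<\phi_1$ put $u=\phi$ and $\xi=x$. In both cases $u>0$ and $u_\xi\le0$.
If the interval has length $l$, then (\ref{conc}) shows that
\[
u_{\xi\xi}+\frac6l\,u_\xi+cu\le0
\]
on the half with larger $\xi$. Sturm comparison applied to $ue^{3\xi/l}$ gives
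$(c-9/l^2)(l/2)^2\le\pi^2$, so $l<7/\sqrt c$.

By (\ref{grad}), $\int\dot\phi^2ds\le S\equiv2f\sqrt{2V_0}$. If $\phi$ reaches
$\phi_1$ at a distance $x_1$ from the horizon, then $E$ has risen from at most
$-\epsilon$ to at least $-\epsilon/2$. Equations (\ref{E}) and (\ref{conc}) then
give $\epsilon/2\le3S/x_1$. Adding the three lengths,
\begin{equation}
\phi\le-f_-+\delta\quad\text{for}\quad
x\ge L(\delta)\equiv\frac{14}{\sqrt c}+\frac{6S}{\epsilon}.
\label{L}
\end{equation}

This bound determines the geometry at weak gravity. Measure lengths in units of
$r_c$, which diverges as $G\to0$. The functions $r$ and $N$ obey (\ref{r}) and
the first of (\ref{eom}), with coefficients $3\rho/\epsilon$ and $3V/\epsilon$.
These two equations are regular at $N=0$, and we extend both coefficients beyond
$s_h$ by the value $3$. The coefficients are bounded by (\ref{grad}). They tend
to $3$ in $L^1[0,2]$ by (\ref{L}) and the bound on $\int\dot\phi^2ds$. Solutions
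with a regular center depend continuously on such coefficients. Near the center
this follows by iterating
\[
\dot r^2=1-\frac kr\int_0^s\!\rho r^2\dot r\,ds',\qquad
\dot N=-\frac k{r^2}\int_0^s\! VNr^2ds',
\]
and elsewhere it follows from Gronwall's inequality. Hence $r\to\sin s$ and
$N\to\cos s$ in $C^1[0,2]$. In the original units,
\begin{equation}
\frac{s_h}{r_c}\to\frac\pi2,\quad \frac{r_h}{r_c}\to1,\quad
r_c\dot N(s_h)\to-1,\quad xh\to-1 .
\label{weak}
\end{equation}
The last limit is uniform on bounded intervals of $x$.

For small $G$ we can now drop (\ref{lip}). Replace $V'$ on $(-f_-,0)$ by
$V_n'=\min\{V',n(\phi+f_-)\}$, keeping $V_n=V$ for $\phi\ge0$. Then $V_n\ge V$
and $V_n\to V$ in $C^1$, and the two differ only in a shrinking neighborhood of
$-f_-$. Each $V_n'$ is locally Lipschitz between the vacua and smooth near $0$,
which suffices for the shooting argument. The resulting cores obey (\ref{L})
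with the same $L(\delta)$ once $n$ is large. Thus (\ref{weak}) holds as $G\to0$
and $n\to\infty$ jointly.

Fix a small $G$ and let $n\to\infty$. The quantities $s_h$, $r_h$ and
$|\dot N(s_h)|$ stay bounded above and away from zero. The second derivatives of
$r$, $N$ and $\phi$ are uniformly bounded; for $\phi$ use
$|h\dot\phi|\le\frac34\max|V'|$, which follows from (\ref{conc}). A subsequence
converges in $C^1$ to a solution for $V$ with the same boundary conditions and
nondecreasing $\phi$. It has $\phi(0)<0\le\phi(s_h)$ by (\ref{L}), and
$\int\omega V'ds=0$ makes the last inequality strict. The limit is a core.

It remains to see that the field reaches the vacua. At the true vacuum put
$z=f_+-\phi$, $\xi=x$ and $W=W_+$. At the false vacuum put $z=\phi+f_-$, $\xi=s$
and $W=W_-\equiv V-\epsilon$. In either case $z$ is nondecreasing in $\xi$, from
a value $z_0\ge0$, and $(\omega z_\xi)_\xi=\omega W'(z)$. While $z$ stays in the
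range where $W$ is convex, $\omega z_\xi\le W'(z)\int_0^\xi\omega$. Equation
(\ref{conc}) then gives
\begin{equation}
z_{\xi\xi}\ge\frac{W'(z)}4,\qquad
z_\xi^2\ge\frac{W(z)-W(z_0)}2\ge\frac{W(z-z_0)}2 .
\label{z}
\end{equation}
The last step uses convexity and $W(0)=0$. If $z$ begins to rise at $\xi_0$,
then
\begin{equation}
\xi-\xi_0\le\int_0^{z-z_0}\sqrt{2/W(z')}\;dz' .
\label{rise}
\end{equation}
Note that $\xi_0>0$ is possible only if $z_0=0$.

Assume (\ref{suf}), and fix $\delta$ so small that $V(-f_-+\delta)<\sigma/2\ell$
and $W_-$ is convex on $[0,\delta]$. For small $G$ we have $h<0$ on
$x\le L=L(\delta)$. Integrating (\ref{E}) from the horizon to $x=L$, and using
$-E\le V$ there, we find
\begin{equation}
W_+(z_0)+\int_0^L|h|\,\dot\phi^2dx\le V(-f_-+\delta)<\frac{\sigma}{2\ell},
\label{budget}
\end{equation}
where $z_0=f_+-\phi(s_h)$. Since $W_+(b)\ge\sigma/\ell$, this forces $z_0<b$.
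Suppose that $\xi_0=0$. By (\ref{rise}), $z$ then climbs from $z_0$ to $z_0+b$
within $x\le\sqrt2\,\ell$. It also does so within $x<L$, since $\phi$ is still
positive. By (\ref{weak}) and (\ref{z}), this stretch contributes at least
\[
\frac{1-o(1)}{\sqrt2\,\ell}\int_0^b\sqrt{\frac{W_+}{2}}\,dz
=[1-o(1)]\,\frac{\sigma}{2\ell}
\]
to the integral. For small $G$ this contradicts (\ref{budget}). Therefore
$\xi_0>0$, and $\phi\equiv f_+$ on an interval that ends at the horizon.

On that interval the geometry is Schwarzschild, with $r$ decreasing to
$r_S=r_h$. It continues through the throat to an asymptotically flat end, where
\[
N=-\frac{1}{p_{\rm out}}\sqrt{1-\frac{r_S}{r}},\qquad
\frac1{p_{\rm out}}=2r_S|\dot N(s_h)| .
\]
The full spacetime is the Kruskal manifold, with the far part of its second
asymptotic region replaced by the core. The Killing field extends over all of
it, and no signal from the core reaches the exterior. Our normalization $N(0)=1$
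means $p_{\rm in}=1$, so (\ref{weak}) gives (\ref{limit}). The factor $2$
expresses equality of the two surface gravities. It also occurs in the gravastar
of Mazur and Mottola \cite{MM}, which has a surface stress at the horizon.

Suppose now that $W_-^{-1/2}$ is integrable, and put
$w=L+\int_0^\delta\sqrt{2/W_-}\,dz$. At the false vacuum, (\ref{L}) and
(\ref{rise}) give $\xi_0\ge s_h-w$, which is positive for small $G$. So
$\phi\equiv-f_-$ for $x\ge w$, and there the space is de Sitter. By (\ref{r}),
\[
\frac{d}{ds}\Big[r(1-\dot r^2)-\frac{r^3}{r_c^2}\Big]
=k(\rho-\epsilon)r^2\dot r .
\]
The bracket vanishes for $x\ge w$. For $x\le w$ both $\ddot r$ and $\dot r$ are
$O(1/r_c)$. Integration gives $1-r_S^2/r_c^2=O(G)$, which completes the proof of
(B).

To obtain (\ref{sharp}), rescale so that $\lambda=f=1$. This changes neither
(\ref{nec}) nor (\ref{suf}). Then $1<f_+<2$ and
\[
\epsilon=\frac{\Delta f}{2}\!\int_{-1}^1\!(1-v^2)^\gamma dv,\quad
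W_+'=(f_+-z)[z(2-z)]^\gamma .
\]
For $z\le\frac14$ the function $W_+'$ is increasing and is at least
$\frac34z^\gamma$. With $b=\frac18$, the ratio $\sigma/\ell$ is therefore at
least a constant times $1-\gamma$. On the other hand $W_+\le4z^{1+\gamma}$ on
$[0,2]$. Hence $\sqrt{2V}/T\le4(1-\gamma)z^\gamma$, and the right side of
(\ref{nec}) is at most a constant times $1-\gamma$. For $\gamma=1$, $T$ is
infinite. For $\gamma<1$, $W_-^{-1/2}$ is integrable, so these black holes
contain an exact de Sitter region.

We turn to smooth potentials and (C). Here (\ref{lip}) holds, so (\ref{ten})
provides a core. The iteration at the center shows that it is smooth there. Near
the horizon write $\omega=x\tilde\omega(x)$, so that
\[
\frac{d\phi}{dx}=\frac{x}{\tilde\omega(x)}
\int_0^1\theta\,\tilde\omega(\theta x)\,V'(\phi(\theta x))\,d\theta .
\]
Used alternately with the regular equations for $r$ and $N$, this gives
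smoothness up to $x=0$.

We need one inequality for $V_h=V(\phi(s_h))$. Let $\kappa=|\dot N(s_h)|$. Since
$\dot Q-\dot P=N$, we have $\int_0^{s_h}N\,ds=\kappa r_h^2$. By (\ref{focus})
and (\ref{r}), $\dot r/N$ is nonconstant and decreases to
$(kr_h^2V_h-1)/2\kappa r_h$. Hence
$r_h=\int(\dot r/N)N\,ds>\frac12r_h(kr_h^2V_h-1)$, or
\begin{equation}
kr_h^2V_h<3 .
\label{three}
\end{equation}

We extend the core to $s>s_h$ as initial data with zero extrinsic curvature. We
allow a normal derivative $\Pi$ of the field where $\dot\phi=0$. The momentum
constraint then holds, and the Hamiltonian constraint is (\ref{r}) with $\rho$
replaced by $\rho+\Pi^2/2$. A narrow pulse of $\Pi$ lowers $\dot r$ by any
desired amount while hardly changing $r$.

First keep $\phi=\phi(s_h)$. Away from pulses, $m=r(1-\dot r^2)-kV_hr^3/3$ is
constant, and it starts positive by (\ref{three}). Use a pulse to make
$\dot r<0$ and $m$ small and positive. Then $r$ falls to a turning point
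$r_1\approx m$, and we may assume $kr_1^2V_0<1$. Next hold $r=r_1$ by choosing
$\dot\phi^2=2/(kr_1^2)-2V$. The field reaches $f_+$ after a finite distance, and
we keep it there. Solutions of (\ref{r}) depend continuously on the source in
$L^1$. We can therefore smooth all junctions, including the one just beyond
$s_h$, and still arrive at $\phi=f_+$ with $r$ near $r_1$ and $\dot r$ near $0$.

From there $r$ grows without bound, with $\dot r<1$. Place a last pulse at a
radius greater than $2GM$. By continuity its strength can be chosen so that
afterwards $\dot r<0$ and $r(1-\dot r^2)=2GM$. The data then pass through the
throat of a Schwarzschild bridge of mass $M$ and run out to infinity.

Smooth data for these equations have a smooth maximal globally hyperbolic
development. Any globally hyperbolic development of an open part of the data
embeds in it \cite{CBG}. The static core and the Schwarzschild exterior, each
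taken for $-\infty<t<\infty$, are such developments, because $\int ds/|N|$
diverges at a simple zero of $N$. Both therefore lie in the spacetime. They are
developments of disjoint parts of a Cauchy surface, so no causal curve joins
them.

For small $G$ a short layer suffices. Fix a length $d$. On $[s_h,s_h+d]$ bring
$\phi$ smoothly to $f_+$, with $\int\rho\,ds$ bounded independently of $G$. On
$[s_h+d,s_h+2d]$ place a pulse with $\int\Pi^2ds=2\epsilon d$. By (\ref{r}) and
(\ref{weak}), at the end of the layer
\[
2r_c\dot r=\int\Big[1-\frac3\epsilon\Big(\rho+\frac{\Pi^2}{2}\Big)\Big]ds+o(1)
\le-d+o(1),
\]
and this quantity is bounded. In the vacuum that follows, $\ddot r\approx1/2r_c$.
The throat is thus reached within a bounded distance, and $r_S/r_c\to1$. This
proves (C). If $V''(-f_-)>0$, then $W_-'\ge\beta^2z$ on $[0,\delta]$ for some
$\beta>0$, and (\ref{z}) gives
\[
0\le\phi+f_-\le\frac{\delta}{\cosh[\beta(x-L)/2]}\quad\text{for }x\ge L .
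\]
Away from the wall the field is then exponentially close to the false vacuum.

For the quartic potential, (\ref{ten}) reads
\[
20\pi G f_+^2(2f_-+f_+)<9f_- .
\]
For nearly degenerate vacua this allows $f$ up to about one fifth of the Planck
mass. The QCD-inspired values of \cite{DKH}, $\lambda=10$, $f=100$ MeV and
$\Delta f=2$ MeV, have $Gf^2\sim10^{-40}$ and lie far inside this range. For
them (A) forbids a black hole that is static everywhere, while (C) provides
black holes whose core lasts forever in the classical theory.

Our solutions do not conflict with the no-go theorems. Their area radius is not
monotonic, and their two static regions meet only at a bifurcation sphere, so no
single chart of the kind used in \cite{GL,Bron} covers both. The solutions in
(B) also retain the past and future Schwarzschild singularities. They are
eternal black holes, and we have not shown that they can form by collapse. Nor
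have we computed how small $G$ must be in (B). We make no claim of stability:
the static thin wall is an unstable equilibrium \cite{BGG}, and we expect the
same here. Does a slightly displaced wall either collapse or inflate into a new
universe, as a thin wall does?

\end{document}
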